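\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}

\title{On the Erd\H{o}s--Beck and Castelnuovo--de Franchis inequalities for curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

We study how much topology a union of many complex plane curves must have when nothing is assumed about their degrees or their singularities. Let $Z\subset\mathbb{P}^2$ be a reduced curve with $N\geq 2$ irreducible components, of geometric genera $g_i$, and let $\beta_z$ be the number of branches of $Z$ at $z$. Then
\begin{equation}\label{eqb1}
b_2(\mathbb{P}^2\setminus Z)=b_1(Z)=2\sum_i g_i+\sum_{z\in Z}(\beta_z-1)-N+1.
\end{equation}
This number can be small if the components lie in a pencil. We therefore introduce the largest number $k$ of members of a pencil without fixed component whose supports are contained in $Z$.

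\begin{ques}\label{ques}
Is there an absolute constant $c>0$ such that $b_1(Z)\geq c\,N(N-k)$?
\end{ques}

We do not know a reference where the question is stated in this generality, but two classical results lead to it. The first is the Erd\H{o}s--Beck theorem \cite{beck}: $N$ lines, at most $k$ of which are concurrent, have at least $cN(N-k)$ intersection points. Over $\mathbb{C}$ it follows from the complex Szemer\'edi--Trotter theorem \cite{toth}, \cite{zahl}, or from Langer's strengthening \cite{langer} of Hirzebruch's inequality \cite{hirz}, as explained in \cite{dezeeuw}. The incidence bounds for curves of \cite{ssz} depend on the degree, and the inequalities of \cite{prs} concern smooth curves of one degree meeting transversally.

The second is the logarithmic Castelnuovo--de Franchis theorem \cite{arapura}, \cite{bauer}, \cite{catanese}, which says that isotropic spaces of logarithmic $1$-forms come from pencils. It is insensitive to the degree. However, when $k$ is bounded, the usual argument based on it gives only a bound which is linear in $N$.

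We answer Question \ref{ques} for curves of bounded genus, and in particular for arbitrary unions of rational curves. For all plane curves we gain a power over the linear bound.

\begin{theo}\label{theoplane}
There is an absolute constant $c>0$ such that the following hold for every reduced plane curve $Z$ with $N\geq 2$ components.

(i) If all components have geometric genus $\leq g$, then $b_1(Z)\geq c\,(g+1)^{-3}N(N-k)$.

(ii) Without any assumption on the genera, $b_1(Z)\geq c\,N(N-k)^{1/3}$.
\end{theo}

For fixed $g$, the bound (i) is optimal up to the constant (see Section \ref{secex}). We do not settle Question \ref{ques} for unbounded genus, where (ii) is all we can prove.

The theorem follows from a statement about any smooth complex quasi-projective surface $U$. Let $q$ be the rank of the group $\Gamma=\mathcal{O}(U)^*/\mathbb{C}^*$ of units. Let $r$ be the largest rank of a subgroup of $\Gamma$ whose elements are pairwise algebraically dependent, and put
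$$\sigma=q-r.$$
Write $U=X\setminus D$, with $X$ smooth projective and $D$ a simple normal crossings divisor. We denote by $\gamma$ the sum of the genera of the components of $D$, and by $b$ the first Betti number of its dual graph. We denote by $\rho$ the dimension of the quotient of ${\rm NS}(X)_{\mathbb{Q}}$ by the classes of these components, and by $p_g$ the geometric genus of $X$.

\begin{theo}\label{theomain}
There is an absolute constant $c>0$ with the following property. Assume $\sigma\geq 1$ and let
$$M=1+p_g^{1/3}+\frac{\gamma+\rho}{\sigma}.$$
If $M\leq c\,\sigma^{1/3}$, then $b\geq c\,\sigma^2/M$.
\end{theo}

For $N$ lines, Langer applies his orbifold Bogomolov--Miyaoka--Yau inequality with boundary coefficient $\alpha=3/N$. For curves of arbitrary degree this argument is not sufficient, because singular points may occur with multiplicities of all sizes. We let $\alpha$ vary, as Miyaoka does in \cite{miyaoka} for another purpose, and we let the birational model vary with it. Langer's inequality then becomes a second order differential inequality for
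$$\varphi(\alpha)={\rm vol}(K_X+\alpha D).$$
The differential operator has non-real characteristic roots. Since $\varphi\geq0$, a Sturm comparison gives an upper bound for $\varphi$. On the other hand, the Hodge index theorem shows that $\varphi$ is large when there are many units.

Section \ref{secmmp} contains the lower bound for $\varphi$, and Section \ref{secbmy} the upper bound and the proof of Theorem \ref{theomain}. We deduce Theorem \ref{theoplane} in Section \ref{secplane} and give examples in Section \ref{secex}.

\subsection{Orbifold Euler numbers}\label{seclanger}

Let $Y$ be a normal projective surface, $B\subset Y$ a reduced curve and $\alpha\in[0,1]$ a rational number. Let $\Sigma$ be the set of points where $Y$ or $B$ is singular. Langer \cite{langer} defines local numbers $e_{orb}(y;Y,\alpha B)$, which depend only on the analytic germ at $y$, and puts
$$e_{orb}(Y,\alpha B)=e(Y)-\alpha\,e(B\setminus\Sigma)+\sum_{y\in\Sigma}\big(e_{orb}(y;Y,\alpha B)-1\big),$$
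where $e$ is the topological Euler number. We use three results from \cite{langer}.
\begin{enumerate}
\item[(L1)] If $(Y,\alpha B)$ is log canonical and a multiple of $K_Y+\alpha B$ is effective, then $(K_Y+\alpha B)^2\leq 3\,e_{orb}(Y,\alpha B)$.
\item[(L2)] If $(\mathbb{C}^2,\alpha B)$ is log canonical at $0$ and $B$ has multiplicity $m$ there, then $e_{orb}(0;\mathbb{C}^2,\alpha B)\leq(1-\alpha m/2)^2$.
\item[(L3)] If $(Y,y)=(\mathbb{C}^2,0)/G$, with $G$ finite and acting freely outside $0$, and $B'$ is the inverse image of $B$, then $e_{orb}(y;Y,\alpha B)=e_{orb}(0;\mathbb{C}^2,\alpha B')/|G|$.
\end{enumerate}

\section{Units and minimal models}\label{secmmp}

In this section and the next one, we assume $\sigma\geq 108$. For $0<\alpha\leq 1/3$, run the minimal model program for the klt pair $(X,\alpha D)$ (see \cite{km}). It gives a birational morphism $\pi:X\rightarrow Y$. Let $B=\pi_*D$ and let $s$ be the number of components of $B$. The pair $(Y,\alpha B)$ is klt, and either $K_Y+\alpha B$ is nef or $Y$ is a Mori fiber space for it. A unit is determined up to a constant by its divisor on $Y$, which is supported on $B$. Hence
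\begin{equation}\label{eqs}
s\geq q\geq\sigma.
\end{equation}
We write $\widetilde{Y}$ for the minimal resolution of $Y$, and $\widetilde{C}$ for the strict transform of a curve $C\subset Y$.

\begin{lemm}
The surface $Y$ has at worst Du Val singularities.
\end{lemm}
\begin{proof}
We argue by induction on the number of contractions. Suppose that the current surface $Y$ is Du Val, and let $C$ be the next curve to be contracted. Assume that the integer $K_Y\cdot C$ is positive. Then $B\cdot C<0$, so $C$ is a component of $B$, and
$$B\cdot C\geq C^2\geq\widetilde{C}^2\geq -2-K_Y\cdot C.$$
This gives $(K_Y+\alpha B)\cdot C\geq(1-\alpha)K_Y\cdot C-2\alpha\geq0$, which is absurd. So $K_Y\cdot C\leq 0$, and contracting $C$ preserves canonical singularities.
\end{proof}

\begin{lemm}\label{lebig}
The divisor $K_X+\alpha D$ is pseudo-effective for $\alpha=9/\sigma$ and big for $\alpha>9/\sigma$.
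\end{lemm}
\begin{proof}
Let $\alpha=9/\sigma$ and suppose that $Y$ is a Mori fiber space. If $Y$ has Picard number $1$, then $-K_Y$ is ample and Cartier with $K_Y^2\leq9$. Thus $s\leq -K_Y\cdot B<9/\alpha=\sigma$, contradicting (\ref{eqs}).

If $Y$ fibers over a curve with general fiber $F\cong\mathbb{P}^1$, then $B$ has at most $B\cdot F<2/\alpha$ horizontal components. The units of order $0$ along all of them come from the base. So $\sigma<2/\alpha$, again a contradiction.

Finally $D$ is big, since $\sigma>0$ implies that there are two algebraically independent units.
\end{proof}

Let $P=P(\alpha)$ be the positive part of the Zariski decomposition of $K_X+\alpha D$, so that $\varphi=P^2$. By \cite{bks}, on a compact segment in the big cone, $P$ is continuous and the support of the negative part is locally constant outside finitely many points. We say that $\alpha\in[18/\sigma,1/6]$ is {\it general} if it is not one of these points.

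For general $\alpha$, the morphism $\pi$ contracts exactly the support of the negative part, and $P(\alpha')=\pi^*(K_Y+\alpha'B)$ for $\alpha'$ near $\alpha$. We also write $P$ for $K_Y+\alpha B$ and for its pull-back to $\widetilde{Y}$. Thus $\varphi$ is $C^1$ and piecewise quadratic, with
\begin{equation}\label{eqder}
\varphi'=2P\cdot B,\qquad\varphi''=2B^2.
\end{equation}

\begin{lemm}\label{lenum}
For general $\alpha$, the following hold.

(i) $P\cdot B\leq2\varphi/\alpha$.

(ii) $\widetilde{C}^2\geq-\frac32(P\cdot C+2)$ for every component $C$ of $B$.

(iii) $K_Y\cdot B\leq3\varphi/\alpha+3\alpha s$.

(iv) The Picard number of $\widetilde{Y}$ is at most $10(1+p_g)+4\varphi+3\alpha^2s$.
\end{lemm}
\begin{proof}
(i) The square root of the volume is concave and nonnegative on the pseudo-effective cone. By Lemma \ref{lebig}, $(\sqrt{\varphi})'\leq\sqrt{\varphi}/(\alpha-9/\sigma)\leq2\sqrt{\varphi}/\alpha$. We conclude by (\ref{eqder}).

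(ii) We have $K_Y\cdot C\geq-2-\widetilde{C}^2$ and $B\cdot C\geq\widetilde{C}^2$. So $P\cdot C+2\geq-(1-\alpha)\widetilde{C}^2$.

(iii) Summing (ii) gives $B^2\geq-\frac32P\cdot B-3s$. Now use $K_Y\cdot B=P\cdot B-\alpha B^2$ and (i).

(iv) In the same way, $K_Y^2=\varphi-2\alpha P\cdot B+\alpha^2B^2\geq-4\varphi-3\alpha^2s$. Noether's formula gives $h^{1,1}(\widetilde{Y})\leq10(1+p_g)-K_Y^2$.
\end{proof}

\subsection{A lower bound for the volume}

\begin{prop}\label{proplow}
For general $\alpha$, at least one of the following holds:
$$({\rm a})\ \ \varphi\geq\frac{(\alpha s)^{3/2}}{500},\qquad
({\rm b})\ \ \varphi\geq\frac{\alpha^2s\,\sigma}{8},\qquad
({\rm c})\ \ s\leq120(1+p_g)+48\varphi.$$
\end{prop}
\begin{proof}
Put $x=\alpha s\geq18$ and $a=4\varphi/x$. As $P$ is nef, Lemma \ref{lenum} (i) shows that there are $s'\geq s/2$ components $C_1,\ldots,C_{s'}$ of $B$ with $P\cdot C_i\leq a$.

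If $\varphi\leq14a^2(a+2)$, then $x^2\leq224\varphi(4\varphi/x+2)$, which implies (a). We may therefore assume
\begin{equation}\label{eqlarge}
\varphi>14a^2(a+2).
\end{equation}

Suppose first that one of these curves, say $C$, has $\widetilde{C}^2\geq0$. By the Hodge index theorem, $C^2\leq a^2/\varphi<1/2$. If $\widetilde{C}$ met an exceptional $(-2)$-curve $E$, we would have $C^2\geq(\widetilde{C}+E/2)^2\geq1/2$. So $C$ lies in the smooth locus of $Y$, and $C^2=0$.

Let $f$ be a nonconstant unit which has order $0$ along $C$ and along every component of $B$ meeting $C$. Then $f$ is regular near $C$, hence constant on $C$. The general member of the pencil defined by $f$ is thus a nef curve disjoint from $C$. By the Hodge index theorem, its class is proportional to that of $C$. Any two such pencils therefore have intersection number $0$, and the corresponding units are algebraically dependent. These units form a group of rank $\leq r$, so $C$ meets at least $\sigma-1$ other components of $B$. It follows that
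$$a\geq P\cdot C\geq-2+\alpha(\sigma-1)\geq\alpha\sigma/2,$$
which is (b).

Suppose now that $n_i:=-\widetilde{C}_i^2\geq1$ for all $i$. We use the test vector of the Alon--Boppana bound \cite{nilli}, followed by a standard rank estimate (see \cite{alon}). Put
$$v_i=\widetilde{C}_i/\sqrt{n_i},\qquad w_{ij}=v_i\cdot v_j,\qquad W_i=\sum_{j\neq i}w_{ij}^2.$$
We claim that $W_i<2$ for all $i$. Otherwise, as $w_{jl}\geq0$ for $j\neq l$, the class
$$S=v_i+\frac{2}{W_i}\sum_{j\neq i}w_{ij}v_j$$
satisfies $S^2\geq3-4/W_i\geq1$. Intersection numbers on $\widetilde{Y}$ are integers, so $1/\sqrt{n_j}\leq w_{ij}\sqrt{n_i}$ whenever $j\neq i$ and $w_{ij}\neq0$. Hence $0\leq P\cdot S\leq3a\sqrt{n_i}$. The Hodge index theorem and Lemma \ref{lenum} (ii) give
$$\varphi\leq9a^2n_i\leq14a^2(a+2).$$
This contradicts (\ref{eqlarge}) and proves the claim.

The symmetric matrix $(w_{ij})$ has trace $-s'$, and its square has trace $<3s'$. By the Cauchy--Schwarz inequality applied to its nonzero eigenvalues, its rank is $>s'/3$. Lemma \ref{lenum} (iv) now gives
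$$s/2\leq30(1+p_g)+12\varphi+9\alpha^2s.$$
Since $9\alpha^2\leq1/4$, we get (c).
\end{proof}

\section{A differential inequality for the volume}\label{secbmy}

We fix a general $\alpha$ and keep the notation above. Let $\beta_y$ be the number of branches of $B$ at $y$, and let $I$ be the sum of the $\beta_y-1$ over the points $y\in B$ at which $Y$ is smooth. As $\pi$ may contract curves meeting $U$, we first have to compare $I$ with $b$.

\begin{lemm}\label{lebranch}
One has $I\leq b+s+\frac{2}{\alpha}(s+\rho)$.
\end{lemm}
\begin{proof}
Consider the singular points $y$ of $B$ at which $Y$ is smooth. Call $y$ good if $\pi^{-1}(y)\subset D$, and bad otherwise.

Form the bipartite graph whose vertices are the components of $B$ and the good points, with one edge for each branch at a good point. The fibers of $\pi$ are connected, so this graph is a minor of the barycentric subdivision of the dual graph of $D$. Its first Betti number is thus at most $b$. Hence the good points contribute at most $b+s$ to $I$.

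Let $l$, resp. $l'$, be the number of $\pi$-exceptional curves which are, resp. are not, contained in $D$. As $D$ has $s+l$ components,
$$l+l'\leq\dim{\rm NS}(X)_{\mathbb{Q}}\leq s+l+\rho.$$
So there are at most $l'\leq s+\rho$ bad points. At each of them $\beta_y\leq{\rm mult}_yB\leq2/\alpha$, since the pair is log canonical.
\end{proof}

\begin{prop}\label{propode}
For general $\alpha$, one has
$$\varphi-\frac34\alpha\varphi'+\frac{9}{32}\alpha^2\varphi''\leq\alpha\varphi+\alpha s+9(1+p_g)+2\alpha(\gamma+\rho)+\alpha^2b.$$
\end{prop}
\begin{proof}
By continuity we may assume that $\alpha$ is rational. For $y\in\Sigma$, write $(Y,y)=(\mathbb{C}^2,0)/G_y$. Let $d_y=|G_y|$ and let $\nu_y$ be the number of curves of $\widetilde{Y}$ over $y$. Let $m_y$ and $\mu_y$ be the multiplicity and the Milnor number of the inverse image of $B$ in $\mathbb{C}^2$. If $y\notin B$, we put $\beta_y=m_y=0$ and $\mu_y=1$. We have
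\begin{equation}\label{eqloc}
\beta_y\leq m_y,\qquad\alpha m_y\leq2,\qquad m_y^2\leq\mu_y-1+2m_y.
\end{equation}
The second inequality is log canonicity, and the third is $\mu_y\geq(m_y-1)^2$.

Let $\kappa$ be the sum of the numbers $2g-2$ over the normalizations of the components of $B$, so that $\kappa\leq2\gamma$. The adjunction formula reads
\begin{equation}\label{eqadj}
(K_Y+B)\cdot B=\kappa+\sum_{y\in\Sigma}\delta_y,\qquad\delta_y:=\beta_y+\frac{\mu_y-1}{d_y}.
\end{equation}
Indeed, by Milnor's formula, a local generator of the dualizing sheaf of the inverse image of $B$ has total pole order $\mu_y-1$ relative to the logarithmic forms on the branches. This order is divided by $d_y$ in the quotient.

We also have $e(Y)=12\chi(\mathcal{O}_X)-K_Y^2-\sum_y\nu_y$ and $e(B\setminus\Sigma)=-\kappa-\sum_y\beta_y$. By (L2) and (L3),
$$e_{orb}(Y,\alpha B)\leq12\chi(\mathcal{O}_X)-K_Y^2+\alpha\kappa+\sum_{y\in\Sigma}\tau_y,$$
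where
$$\tau_y=\alpha\beta_y-1-\nu_y+\frac{(1-\alpha m_y/2)^2}{d_y}.$$

If $Y$ is singular at $y$, then $\nu_y\geq1$, and (\ref{eqloc}) gives
$$\tau_y-\frac{\alpha^2}{4}\delta_y\leq\alpha m_y\Big(1-\frac{1}{d_y}\Big)+\frac{1+\alpha}{d_y}-2\leq0.$$
If $Y$ is smooth at $y$, then $m_y\geq2$, and (\ref{eqloc}) gives
$$\tau_y-\frac{\alpha^2}{4}\delta_y\leq\frac{\alpha^2}{4}\beta_y-\Big(\alpha-\frac{\alpha^2}{2}\Big)(m_y-\beta_y)\leq\frac{\alpha^2}{2}(\beta_y-1).$$
For the last inequality, one uses $\beta_y\leq2(\beta_y-1)$ if $\beta_y\geq2$, and $m_y-\beta_y\geq1$ if $\beta_y=1$.

Summing over $y$ and using (\ref{eqadj}), we find
$$e_{orb}(Y,\alpha B)\leq12(1+p_g)-K_Y^2+2\alpha\gamma+\frac{\alpha^2}{4}(K_Y+B)\cdot B+\frac{\alpha^2}{2}I.$$
By Lemma \ref{lebig} we can apply (L1). After rearranging, it gives
\begin{equation}\label{eqquarter}
4\Big(K_Y+\frac{\alpha}{4}B\Big)^2\leq36(1+p_g)+6\alpha\gamma+\frac{3\alpha^2}{4}K_Y\cdot B+\frac{3\alpha^2}{2}I.
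\end{equation}
By (\ref{eqder}),
$$\Big(K_Y+\frac{\alpha}{4}B\Big)^2=\Big(P-\frac{3\alpha}{4}B\Big)^2=\varphi-\frac34\alpha\varphi'+\frac{9}{32}\alpha^2\varphi''.$$
It remains to insert Lemma \ref{lenum} (iii) and Lemma \ref{lebranch} in (\ref{eqquarter}), and to use $\alpha\leq1/6$.
\end{proof}

Let us put
$$\Lambda=(64\cdot500)^2,\qquad\alpha_1=\frac{1}{64\cdot49},\qquad R(\alpha)=10(1+p_g)+2\alpha(\gamma+\rho)+\alpha^2b.$$

\begin{prop}\label{propup}
If $\Lambda/\sigma\leq\alpha_0\leq e^{-4\pi}\alpha_1$, then $\varphi(\alpha_0)\leq114\,e^{8\pi}R(\alpha_0)$.
\end{prop}
\begin{proof}
By Proposition \ref{proplow} and (\ref{eqs}), every general $\alpha$ satisfies
$$\alpha s\leq\frac{500\,\varphi}{\sqrt{\alpha\sigma}}+\alpha\big(120(1+p_g)+48\varphi\big).$$
For $\Lambda/\sigma\leq\alpha\leq\alpha_1$, this gives $\alpha\varphi+\alpha s\leq\varphi/32+1+p_g$. Proposition \ref{propode} thus becomes
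$$9\alpha^2\varphi''-24\alpha\varphi'+31\varphi\leq32R(\alpha).$$
Write $u=\log\alpha$ and $\varphi(\alpha)=\alpha^{11/6}\psi(u)$. The inequality takes the form
$$9\psi''+\frac34\psi\leq32\,\alpha^{-11/6}R(\alpha).$$

Let $u_0=\log\alpha_0$. Multiply by $w(u)=\sin((u-u_0)/4)$, which is nonnegative on $[u_0,u_0+4\pi]$, and integrate over this interval. As $\psi$ is $C^1$ and piecewise smooth, we may integrate by parts twice. Since $\int w=8$ and $R(e^{4\pi}\alpha_0)\leq e^{8\pi}R(\alpha_0)$, we get
$$\frac94\big(\psi(u_0)+\psi(u_0+4\pi)\big)+\frac{3}{16}\int\psi w\leq256\,e^{8\pi}\alpha_0^{-11/6}R(\alpha_0).$$
The result follows because $\psi\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
Proposition \ref{proplow}, (\ref{eqs}) and the continuity of $\varphi$ give
$$\varphi(\alpha)+3(1+p_g)\geq\frac{1}{500}\min\big((\alpha\sigma)^{3/2},\sigma\big)$$
on $[18/\sigma,1/6]$. By Proposition \ref{propup}, there is therefore an absolute constant $C_0$ such that
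\begin{equation}\label{eqfinal}
\min\big((\alpha\sigma)^{3/2},\sigma\big)\leq C_0\big(1+p_g+\alpha(\gamma+\rho)+\alpha^2b\big)
\end{equation}
whenever $\Lambda/\sigma\leq\alpha\leq e^{-4\pi}\alpha_1$.

Fix $A\geq\Lambda$ with $A^{3/2}\geq2C_0(1+A)$, and take $\alpha=AM^2/\sigma$. Suppose $M\leq c\sigma^{1/3}$, where $Ac^2\leq1$ and $c\leq e^{-4\pi}\alpha_1$. As $M\geq1$, we have $\sigma\geq c^{-3}\geq108$. Moreover
$$\Lambda/\sigma\leq\alpha\leq\sigma^{-1/3}\leq c,\qquad(\alpha\sigma)^{3/2}\leq\sigma.$$
So (\ref{eqfinal}) applies. Using $1+p_g\leq M^3$ and $\gamma+\rho\leq M\sigma$, it gives
$$A^{3/2}M^3\leq C_0\big((1+A)M^3+A^2M^4b/\sigma^2\big).$$
Hence $b\geq\sigma^2/(2C_0\sqrt{A}\,M)$. Decreasing $c$ if necessary, we obtain the theorem.
\end{proof}

\section{The case of plane curves}\label{secplane}

When many units come from one pencil, the following elementary bound suffices.

\begin{lemm}\label{lepencil}
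For every smooth quasi-projective surface $U$, one has $b_2(U)\geq r\sigma$.
\end{lemm}
\begin{proof}
We may assume $r\geq1$. There is a subfield $L\subset\mathbb{C}(U)$ of transcendence degree $1$, algebraically closed in $\mathbb{C}(U)$, such that the units lying in $L$ form a subgroup of rank $r$ of $\Gamma$. Choose independent elements $f_1,\ldots,f_r$ of this subgroup, and units $h_1,\ldots,h_\sigma$ which are independent modulo it. Logarithmic $2$-forms inject into $H^2(U,\mathbb{C})$ by \cite{deligne}. So it is enough to show that the forms $d\log f_i\wedge d\log h_j$ are linearly independent.

Take a relation with coefficients $c_{ij}\in\mathbb{C}$. Write $\sum_ic_{ij}\,d\log f_i=\lambda_j\,df_1$, with $\lambda_j\in L$. Then $\sum_j\lambda_j\,d\log h_j$ vanishes on the smooth projective curve over $L$ with function field $\mathbb{C}(U)$. The divisors of the $h_j$ on this curve are linearly independent, so taking residues gives $\lambda_j=0$ for all $j$. The forms $d\log f_i$ are independent over $\mathbb{C}$, again by taking residues. Hence $c_{ij}=0$.
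\end{proof}

\begin{proof}[Proof of Theorem \ref{theoplane}]
Let $U=\mathbb{P}^2\setminus Z$ and let $(X,D)$ be an embedded resolution. Then
$$q=N-1,\qquad p_g=\rho=0,\qquad\gamma=\sum_ig_i,\qquad b_1(Z)=2\gamma+b.$$
By L\"uroth's theorem, a subfield of $\mathbb{C}(U)$ of transcendence degree $1$ is the function field of a pencil. Its units are the functions whose zeros and poles lie at members contained in $Z$. So $r=k-1\geq1$ and $\sigma=N-k$.

If $\sigma<N/2$, then $r\geq(N-1)/2$, and both statements follow from Lemma \ref{lepencil}. Assume now $\sigma\geq N/2$. The same lemma gives $b_1(Z)\geq\sigma$. Let $c$ be the constant of Theorem \ref{theomain}, and let $M=1+\gamma/\sigma$. In case (i) we have $M\leq1+2g$.

If $M\leq c\sigma^{1/3}$, then $b\geq c\sigma^2/M$. This is at least $\sigma^{5/3}$, and in case (i) it is at least $c\sigma^2/(1+2g)$. Both statements follow.

If $M>c\sigma^{1/3}$, then $2b_1(Z)\geq\sigma+\gamma>c\sigma^{4/3}$, which gives (ii). In case (i) we also have $\sigma<c^{-3}(1+2g)^3$, so that $b_1(Z)\geq\sigma\geq c^3(1+2g)^{-3}\sigma^2$.
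\end{proof}

\section{Examples}\label{secex}

1) Take $k\geq2$ concurrent lines and $N-k$ general lines. By (\ref{eqb1}),
$$b_1(Z)=(k-1)(N-k)+\binom{N-k}{2}.$$
So the order of magnitude in Theorem \ref{theoplane} (i) cannot be improved, even for rational curves.

\vspace{0.3cm}

2) When the degree is unbounded, one must count branches and not intersection points. Take $N$ general lines in $\mathbb{A}^2$, and a polynomial $p$ of degree $\geq2$ whose graph passes through all their intersection points. The birational morphism
$$(x,y)\mapsto\big(x(y-p(x)),\ y-p(x)\big)$$
contracts the graph. It sends the lines to $N$ rational curves which meet only at the origin and at one point at infinity. Units on their complement pull back to units on the complement of the lines and the graph, which shows that $k\leq3$.

\vspace{0.3cm}

3) Let $S$ be a projective $K3$ surface, and let $Z\subset S$ be a union of rational curves. For $U=S\setminus Z$ we have $p_g=1$, $\gamma=0$ and $\rho\leq20$. Theorem \ref{theomain} then gives $b_1(Z)\geq c\sigma^2$ once $\sigma$ exceeds an absolute constant, with $c$ independent of $S$ and of the degrees of the curves. By contrast, our method gives nothing when $p_g$ is comparable to $\sigma$.

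\end{document}
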